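\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\V}{\mathrm{V}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\title{Order and diameter of locally $n\times n$ grid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amarra, Jin and Praeger bounded the order and diameter of a connected locally $n\times n$ grid graph in which vertices at distance two have at least $2(n-1)$ common neighbours. We replace $2(n-1)$ by an arbitrary lower bound $2m$, and prove that the order is at most $n^3(2m)^{8n/m}$ and the diameter is at most $4n\sqrt{\log(2m)/m}$. If $2m\ge(\frac12+\varepsilon)n$ then the diameter is bounded and the order is $O(n^3)$. If the largest number of common neighbours is less than $8m-12$ we obtain a logarithmic diameter bound, whose order of magnitude is attained by the binary bilinear forms graphs. Under the original hypothesis, with a further condition when $n$ is odd, we show that the graph is an antipodal cover of a strongly regular or complete graph, and we describe the largest graphs for even $n$.
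\end{abstract}

\maketitle

\section{Introduction}

All graphs considered here are finite and simple, and logarithms are natural unless a base is shown.

For $n\ge2$ the \emph{$n\times n$ grid} is the Cartesian product $K_n\square K_n$. Its maximal cliques are the $n$ rows and the $n$ columns, which we call its \emph{lines}. A graph is \emph{locally $n\times n$ grid} if every vertex neighbourhood induces this graph. A \emph{$\mu$-graph} is the subgraph induced on the common neighbours of two vertices at distance two.

The study of locally grid graphs goes back to Buekenhout and Hubaut \cite{BH}. Blokhuis and Brouwer \cite{BB} observed that their $\mu$-graphs are unions of even cycles, so that in the $n\times n$ case the possible orders are $4,6,\dots,2n$. They also characterised the Johnson graphs and certain quotients by the property that all these orders are $4$. Gavrilyuk and Koolen \cite{GK} studied hexagonal $\mu$-graphs, which occur in the bilinear forms graphs over $\F_2$. By work of Cameron, Hughes and Pasini \cite{CHP}, a connected locally $n\times n$ grid graph has diameter at most $n$. This is attained by the Johnson graph $J(2n,n)$, which has $\binom{2n}{n}$ vertices.

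Large $\mu$-graphs force the graph to be much smaller. Amarra, Jin and Praeger \cite[Theorem 1.1]{AJP} proved that if every $\mu$-graph has order at least $2(n-1)$, then the diameter is at most $3$ and there are at most $(n^2+1)(n+1)/2$ vertices. They showed that equality in the latter bound occurs only for distance-regular antipodal covers of $K_{n^2+1}$ with $n$ odd. Their counting arguments apply to any lower bound $2m$, but give only an exponential bound on the order when $m=cn$ with $c<1/2$. Our first result covers every $m$.

\begin{theorem}\label{thm:all}
Let $\Gamma$ be a connected locally $n\times n$ grid graph whose $\mu$-graphs all have order at least $2m$, where $2\le m\le n$. Then
\[
|\V(\Gamma)|\le n^3(2m)^{8n/m}\qquad\text{and}\qquad \diam(\Gamma)\le 4n\sqrt{\frac{\log(2m)}{m}}.
\]
\end{theorem}

Thus the order is polynomial in $n$ whenever $m\ge cn$ for a fixed $c>0$. As soon as $m\to\infty$, the order is $e^{o(n)}$ and the diameter is $o(n)$. The constants have not been optimised, and the theorem improves on $\binom{2n}{n}$ and $n$ only when $m$ exceeds an absolute constant. Stronger bounds hold if the orders of the $\mu$-graphs differ by a factor less than about four.

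\begin{theorem}\label{thm:window}
Let $\Gamma$ be a connected locally $n\times n$ grid graph of diameter $D$ whose $\mu$-graphs all have order between $2m$ and $2M$, where $m\le M\le n$ are integers and $M<4m-6$. Then
\[
D\le 5+\frac{4\log(n/m)}{\log\big((4m-6)/M\big)}\qquad\text{and}\qquad |\V(\Gamma)|\le n^3(n/m)^{2D-3}.
\]
\end{theorem}

\begin{corollary}\label{cor:window}
Let $\Gamma$ be a connected locally $n\times n$ grid graph.
\begin{enumerate}[(1)]
\item If $0<\varepsilon\le1$ and all $\mu$-graphs have order at least $(\frac12+\varepsilon)n$, then $\diam(\Gamma)\le5+8/\varepsilon$ and $|\V(\Gamma)|\le 4^{7+16/\varepsilon}n^3$.
\item If all $\mu$-graphs have the same order $2m\ge6$, then $\diam(\Gamma)\le 5+4\log_2(n/m)$.
\end{enumerate}
\end{corollary}

Part (1) shows that bounded diameter and cubic order, obtained in \cite{AJP} from the lower bound $2n-2$, already follow from the lower bound $(\frac12+\varepsilon)n$. Every locally $n\times n$ grid graph has more than $n^3/2$ vertices, so the exponent $3$ is optimal. The graph of $d\times d$ matrices over $\F_2$, with adjacency given by a difference of rank one, has $n=2^d-1$, $m=M=3$, diameter $d$ and order $2^{d^2}$ (see \cite[Section 9.5]{BCN}). So for $m=M=3$ the bounds of Theorem \ref{thm:window} on $D$ and on $\log|\V(\Gamma)|$ are both sharp up to a constant factor. The Johnson graphs, for which $M=4m-6=2$, admit no logarithmic bound.

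The closest earlier result to Theorem \ref{thm:window} is Chen's logarithmic diameter bound for amply regular graphs \cite[Theorem 1.4]{Chen}. It applies to locally $n\times n$ grid graphs whose $\mu$-graphs all have one order $2m\ge12$, and when $m$ is a small power of $n$ it is stronger than Corollary \ref{cor:window}(2). Theorem \ref{thm:window} allows the order to vary, and includes the orders $6$, $8$ and $10$ for all $n$.

We then return to the hypothesis of \cite{AJP} and describe the graphs of every order. Call the $\mu$-graph of $x$ and $y$ \emph{twisted} if two of its edges lie in parallel lines of one of the grids at $x$ and $y$, and in non-parallel lines of the other. A connected $\mu$-graph is never twisted (Lemma \ref{lem:basic}). We say that $\Gamma$ is an \emph{antipodal $r$-cover} of $\Sigma$ if being equal or at distance $3$ is an equivalence relation with classes of size $r$, any two classes are joined by a perfect matching or not at all, and $\Sigma$ is the quotient graph. We allow $r=1$, in which case $\Gamma=\Sigma$.

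\begin{theorem}\label{thm:cover}
Let $\Gamma$ be a connected locally $n\times n$ grid graph whose $\mu$-graphs all have order at least $2(n-1)$. If $n$ is odd, suppose also that no $\mu$-graph of order $2(n-1)$ is twisted. Then $\Gamma$ is an antipodal $r$-cover of a graph $\Sigma$, where $1\le r\le(n+1)/2$, and
\[
|\V(\Gamma)|=(n+1)\left(\binom n2+r\right).
\]
\begin{enumerate}[(1)]
\item If $2r=n+1$ then $\Sigma=K_{n^2+1}$. Otherwise $\Sigma$ is strongly regular with parameters $\big(|\V(\Gamma)|/r,\,n^2,\,2(n-1)r,\,2nr\big)$, and $4r(n-r)$ divides $n^2(n^2-1)$.
\item If $n$ is even then $|\V(\Gamma)|\le n^2(n+1)/2$, with equality if and only if $\Gamma$ is an antipodal $(n/2)$-cover of the complete multipartite graph with $n+1$ parts of size $n$.
\end{enumerate}
\end{theorem}

The inequality in (2) can also be deduced from \cite{AJP} by a divisibility argument; the new information is the structure of $\Gamma$. The inequality is sharp whenever $n$ is a power of $2$, by the next result.

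\begin{proposition}\label{prop:family}
For every prime power $n$ and every integer $r$ with $n-1\le2r\le n+1$, some graph satisfies the hypotheses of Theorem \ref{thm:cover} with this value of $r$.
\end{proposition}

We do not know the optimal bounds for general $m$, and the following questions remain open.

\begin{problem}
Is the diameter $O(\log n)$ whenever all $\mu$-graphs have order at least $6$? Is it bounded whenever they have order at least $cn$, for each fixed $c>0$? Can the extra hypothesis for odd $n$ be removed from Theorem \ref{thm:cover}?
\end{problem}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:family} contains the examples, and Section \ref{sec:basic} gives elementary bounds. In Section \ref{sec:cliques} we study a random walk through the maximal cliques and prove Theorem \ref{thm:all}. Theorem \ref{thm:window} is proved in Section \ref{sec:window} using the entropy of a random geodesic, and Theorem \ref{thm:cover} is proved in Section \ref{sec:large}.

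\section{Preliminaries}\label{sec:prelim}

From now on, except in Section \ref{sec:family}, $\Gamma$ is a connected locally $n\times n$ grid graph with diameter $D$ and adjacency matrix $A$. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$ and $k_i(x)=|\Gamma_i(x)|$. For $y\in\Gamma_i(x)$, let $c_i(x,y)$ and $b_i(x,y)$ be the numbers of neighbours of $y$ in $\Gamma_{i-1}(x)$ and $\Gamma_{i+1}(x)$, respectively. When $i=2$, the $\mu$-graph of $x$ and $y$ is denoted by $\mu(x,y)$.

A maximal clique of $\Gamma$ will be called a \emph{block}. The blocks through $x$ are obtained by adjoining $x$ to the lines of $\Gamma(x)$. They have size $n+1$ and fall into two \emph{classes} of $n$, given by the rows and the columns. Two blocks of the same class at $x$ meet only in $x$. Each triangle lies in one block, and each edge lies in two blocks, which belong to different classes at either end. Counting edges between $\Gamma(x)$ and $\Gamma_2(x)$ gives
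\begin{equation}\label{eq:k2}
\sum_{y\in\Gamma_2(x)}c_2(x,y)=n^2(n-1)^2 .
\end{equation}
The following facts are from \cite{BB}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(1)]
\item A vertex outside a block has $0$ or $2$ neighbours in it.
\item If $y\in\Gamma_2(x)$, then each line of $\Gamma(y)$ contains $0$ or $2$ vertices of $\mu(x,y)$. So $\mu(x,y)$ meets exactly $c_2(x,y)/2$ rows and as many columns. It is a disjoint union of cycles of length at least $4$, whose edges lie alternately in rows and columns, both in $\Gamma(y)$ and in $\Gamma(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\notin C$ is adjacent to a vertex $y$ of the block $C$, then in the grid $\Gamma(y)$ the vertex $x$ has exactly one neighbour on the line $C\setminus\{y\}$. This gives (1). For (2), apply (1) to the blocks through $y$ and use symmetry.
\end{proof}

\subsection{Entropy}
We use the standard properties of entropy $H$, mutual information $I$ and relative entropy $\KL$ for random variables with finitely many values \cite{CT}. Jensen's inequality gives, for laws $\lambda\ll\nu$ and a function $\varphi\ge0$ which is positive on the support of $\lambda$,
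\begin{equation}\label{eq:gibbs}
\Ex_\lambda\log\varphi\le\KL(\lambda\|\nu)+\log\Ex_\nu\varphi .
\end{equation}
Similarly, if $X$ takes values in a set $S$ and $w>0$ on $S$, then
\begin{equation}\label{eq:cross}
H(X)\le\Ex\log w(X)+\log\sum_{s\in S}1/w(s).
\end{equation}
Put $\chi^2(\lambda\|\nu)=\sum_s\lambda(s)^2/\nu(s)-1$. By the Cauchy--Schwarz inequality, this is the least constant $K\ge0$ such that $(\Ex_\lambda g-\Ex_\nu g)^2\le K\Var_\nu g$ for all $g$. For random variables $Q$ and $X$, let $\chi^2(Q;X)$ be the expected $\chi^2$-divergence of the conditional law of $X$ given $Q$ from the law of $X$. Another application of Jensen's inequality gives
\begin{equation}\label{eq:Ichi}
I(Q;X)\le\log\big(1+\chi^2(Q;X)\big).
\end{equation}

\section{A family of examples}\label{sec:family}

We replace the field in the construction used in \cite[Section 3]{AJP}, which comes from \cite{GH} and \cite[Proposition 12.5.3]{BCN}, by a quadratic algebra. Other small examples are constructed in \cite{BB,CF}, and we make no claim of priority for the graphs below.

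\begin{construction}\label{con}
Let $n$ be a prime power, let $F=\F_n$, and let $L=F[\tau]$ be the two-dimensional algebra with $\tau^2=c$, where $c\in F^*$. The set $R=F^*\cup F^*\tau$ is a group of units of $L$. The vertices are the orbits $R(\alpha,\beta)$ with $\alpha L+\beta L=L$. Two vertices $Ru$ and $Rv$ are adjacent if $\det(u,v)\in R$.
\end{construction}

\begin{proof}[Proof of Proposition \ref{prop:family}]
The group $\mathrm{SL}_2(L)$ acts vertex-transitively, so it is enough to examine $x=R(1,0)$. Its neighbours are the distinct vertices $R(t,1)$ with $t\in L$, and two of these are adjacent when $t-t'\in R$. As $L=F\oplus F\tau$, they form an $n\times n$ grid.

Let $y=R(\alpha,\beta)$ be neither equal nor adjacent to $x$. The common neighbours of $x$ and $y$ correspond to the solutions $t$ of $\alpha-\beta t\in R$.
\begin{itemize}
\item If $\beta$ is a unit, there are $|R|=2(n-1)$ solutions.
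\item If $\beta$ is a nonzero non-unit, then $\beta L$ is a one-dimensional subspace different from $F$ and $F\tau$, and $\alpha\notin\beta L$. So $\alpha+\beta L$ meets $R$ in two points, and there are $2n$ solutions.
\item If $\beta=0$ there is no solution. Here $\alpha$ is a unit and $y$ is adjacent to $R(0,\alpha^{-1})$, so $y$ has distance $3$ from $x$.
\end{itemize}
Hence the graph is connected, its $\mu$-graphs have order at least $2(n-1)$, and $r=1+k_3(x)=|L^*|/|R|$. This equals $(n+1)/2$ if $c$ is a non-square, $(n-1)/2$ if $n$ is odd and $c$ is a square, and $n/2$ if $n$ is even.

Finally, colour each triangle $\{Ru,Rv,Rw\}$ by the image of the product $\det(u,v)\det(v,w)\det(w,u)$ in $R/F^*$. This is well defined and invariant under $\mathrm{SL}_2(L)$. The triangle $\{x,R(t,1),R(t',1)\}$ has colour $(t-t')F^*$, so at every vertex the two colours distinguish the two classes of blocks. An edge $e$ of a $\mu$-graph $\mu(y,z)$ forms triangles with $y$ and with $z$. These lie in the two different blocks on $e$, and so have different colours. Thus the class of $e$ at $y$ determines its class at $z$, and conversely, and no $\mu$-graph is twisted.
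\end{proof}

\section{Basic bounds}\label{sec:basic}

The arguments of this section are slight extensions of those in \cite{BB} and \cite[Section 4]{AJP}. Let $y\in\Gamma_i(x)$ with $i\ge1$. Call a line of $\Gamma(y)$ \emph{descending} for $x$ if it meets $\Gamma_{i-1}(x)$. Let $\rho(x,y)$ be the smaller of the number of descending rows and the number of descending columns. Thus $\rho(x,y)=1$ if $i=1$, and $\rho(x,y)=c_2(x,y)/2$ if $i=2$. No descending line meets $\Gamma_{i+1}(x)$, so
\begin{equation}\label{eq:b}
b_i(x,y)\le\big(n-\rho(x,y)\big)^2 .
\end{equation}

\begin{lemma}\label{lem:line}
Let $y\in\Gamma_i(x)$ with $i\ge1$, and let $C$ be a block through $y$ which does not meet $\Gamma_{i-1}(x)$. Then $|C\cap\Gamma_i(x)|\ge\rho(x,y)+1$.
\end{lemma}

\begin{proof}
We may take $C\setminus\{y\}$ to be a column of $\Gamma(y)$. Each descending row meets it in a vertex which is outside $\Gamma_{i-1}(x)$ but has a neighbour there. These vertices and $y$ lie in $\Gamma_i(x)$.
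\end{proof}

\begin{lemma}\label{lem:elem}
Suppose that all $\mu$-graphs have order at least $2m$, where $m\ge2$.
\begin{enumerate}[(1)]
\item If $z\in\Gamma_3(x)$ and $y\in\Gamma_2(x)\cap\Gamma(z)$, then $c_3(x,z)\ge(m+1)\big(\frac12c_2(x,y)+1\big)$.
\item $D\le n$ and $|\V(\Gamma)|\le\binom{2n}n$.
\item $D\le\max\{3,\,n-2m+4\}$.
\item $|\V(\Gamma)|\le n^3(n/m)^{2D-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in\Gamma_{i+1}(x)$. By Lemma \ref{lem:line}, a line of $\Gamma(z)$ through a vertex $y\in\Gamma_i(x)$ contains at least $\rho(x,y)+1$ vertices of $\Gamma_i(x)$. Apply this to one descending row, and then to the descending columns through its vertices in $\Gamma_i(x)$. This gives (1). By induction it also gives, for $y\in\Gamma_i(x)$,
\begin{equation}\label{eq:rho}
\rho(x,y)\ge m+i-2\quad(i\ge2),\qquad c_i(x,y)\ge(m+i-2)^2\quad(i\ge3).
\end{equation}
In particular $\rho(x,y)\ge i$ and $c_i(x,y)\ge i^2$ for all $i\ge1$. So $D\le n$, and \eqref{eq:b} yields $k_i(x)\le\binom ni^2$. This proves (2).

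If $D\ge4$, take $x,x'$ at distance $D$ and a vertex $y\in\Gamma_2(x)\cap\Gamma_{D-2}(x')$. No row of $\Gamma(y)$ is descending for both $x$ and $x'$. So $m+(m+D-4)\le n$, which is (3).

Put $\lambda=(n-m)^2/(m+1)^2$. By \eqref{eq:b} and \eqref{eq:rho} we have $k_{i+1}(x)\le\lambda k_i(x)$ for $i\ge2$. Since $1+\lambda\le(n/m)^2$, equation \eqref{eq:k2} gives
\[
|\V(\Gamma)|\le1+n^2+\frac{n^2(n-1)^2}{2m}(1+\lambda)^{D-2}\le\frac{n^3+n+2}{2}\,(n/m)^{2D-3},
\]
and (4) follows.
\end{proof}

\section{A random walk through the maximal cliques}\label{sec:cliques}

We shall write $\log|\V(\Gamma)|$ as the total entropy produced by a random walk. Each summand measures the information that a late position carries about the first step. Large $\mu$-graphs make this information small after a few steps, and the local grid structure makes it decay from then on.

Several of the ideas are borrowed. Lemma \ref{lem:hex} is a form of cycle-regularity in the sense of Mollard \cite{Mol}. Lemma \ref{lem:contract} is a discrete curvature estimate (compare the variance contraction in \cite{Chen}), and Lemma \ref{lem:conc} follows Ollivier's concentration argument \cite{Oll}. Inequality \eqref{eq:corr} is modelled on the maximal correlation theorem of Dembo, Kagan and Shepp \cite{DKS}. Polynomial growth under nonnegative curvature is proved in \cite{BPS,GHH} for graphs of bounded valency. Here the valency is $n^2$, and the point is to obtain an exponent depending only on $n/m$.

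Define a bipartite graph $\cI$ as follows. Its \emph{point nodes} are the pairs $(x,\omega)$, where $x\in\V(\Gamma)$ and $\omega$ is one of the two classes at $x$. Its \emph{block nodes} are the blocks. The node $(x,\omega)$ is joined to the members of $\omega$. Point nodes have valency $n$, block nodes have valency $n+1$, and there are no $4$-cycles. We write $\cI(p)$ for the neighbourhood of a node $p$, and $\bar p$ for the vertex underlying a point node $p$.

\begin{lemma}\label{lem:hex}
Every path of length $3$ in $\cI$ lies in exactly one hexagon.
\end{lemma}

\begin{proof}
Let $\{x,y,z\}$ be a triangle of $\Gamma$, lying in the block $B$. Each of its edges lies in a second block. These three blocks are distinct, and at each of $x,y,z$ two of them lie in the class not containing $B$. So they give a hexagon of $\cI$. Conversely, the point nodes of a hexagon lie over a triangle. No block of the hexagon contains that triangle, because two blocks in one class at a vertex share no other vertex. So every hexagon arises in this way.

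Up to reversal, a path of length $3$ has the form $(x,\omega),K,(y,\omega'),K'$. Here $x\notin K'$, so $x$ has exactly one neighbour $z\ne y$ in $K'$, and $z\notin K$. The triangle $\{x,y,z\}$, and no other, gives a hexagon containing the path.
\end{proof}

Fix a node $p$. For distinct $q,q'\in\cI(p)$ and $r\in\cI(q)\setminus\{p\}$, write the hexagon through $q',p,q,r$ as
\[
p,\ q,\ r,\ s,\ r',\ q',\qquad\text{with } s=s(r,q').
\]
Also put $s(r,q)=q$. By the uniqueness in Lemma \ref{lem:hex}, the map $r\mapsto r'$ is a bijection from $\cI(q)\setminus\{p\}$ to $\cI(q')\setminus\{p\}$, and $s(r',q)=s(r,q')$. For the same reason, $q'\mapsto s(r,q')$ is a bijection from $\cI(p)$ to $\cI(r)$.

For a function $g$ on nodes, let $Pg(p)$, $\cV g(p)$ and $\osc g(p)$ be the mean, the variance, and the maximum minus the minimum of $g$ on $\cI(p)$.

\begin{lemma}\label{lem:contract}
Suppose that the neighbours of $p$ have valency $\ell$. Then
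\[
\osc(Pg)(p)\le\frac{\ell-1}{\ell}\max_s\,\osc g(s)\qquad\text{and}\qquad \cV(P^2g)(p)\le\frac{\ell-1}{\ell}\,P^2(\cV g)(p),
\]
where $s$ runs over the nodes of the type opposite to $p$.
\end{lemma}

\begin{proof}
For distinct $q,q'\in\cI(p)$ we have
\begin{equation}\label{eq:diff}
\ell\big(Pg(q)-Pg(q')\big)=\sum_{r\in\cI(q)\setminus\{p\}}\big(g(r)-g(r')\big).
\end{equation}
Since $r$ and $r'$ have the common neighbour $s$, the first inequality follows.

For the second, put $h(r,s)=g(s)-Pg(r)$ for adjacent nodes $r,s$, and define
\[
\phi(q,q')=\sum_{r\in\cI(q)\setminus\{p\}}h\big(r,s(r,q')\big)\qquad(q,q'\in\cI(p)).
\]
The function $h(r,\cdot)$ sums to zero on $\cI(r)$, so $\sum_{q'}\phi(q,q')=0$. Apply \eqref{eq:diff} to $Pg$, noting that $Pg(r)-Pg(r')=h(r',s)-h(r,s)$. This gives
\[
\ell\big(P^2g(q)-P^2g(q')\big)=\phi(q',q)-\phi(q,q'),
\]
which also holds when $q=q'$. Averaging over $q'$, we obtain $\ell\big(P^2g(q)-P^3g(p)\big)=\Ex_{q'}\phi(q',q)$. Now square, average over $q$, and use the Cauchy--Schwarz inequality twice:
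\[
\ell^2\,\cV(P^2g)(p)\le\Ex_{q,q'}\phi(q',q)^2\le(\ell-1)\,\Ex_{q'}\!\!\sum_{r\in\cI(q')\setminus\{p\}}\!\!\cV g(r)\le\ell(\ell-1)P^2(\cV g)(p).\qedhere
\]
\end{proof}

Let $\xi_0,\xi_1,\dots$ be the simple random walk on $\cI$. From a point node $(x,\omega)$, the walk arrives after two steps over the vertex $y$ with probability
\begin{equation}\label{eq:kernel}
\frac{(A+nI)(x,y)}{n(n+1)},
\end{equation}
whichever class $\omega$ is. So the successive underlying vertices form a Markov chain on $\V(\Gamma)$, whose future depends on the past of $(\xi_j)$ only through the current vertex. This chain is symmetric, irreducible and aperiodic, so it converges to the uniform distribution.

\begin{lemma}\label{lem:conc}
$D^2\le(n+2)\log|\V(\Gamma)|$.
\end{lemma}

\begin{proof}
Choose $x$ with $\Gamma_D(x)\ne\varnothing$, and let $f$ be the distance from $x$, regarded as a function on point nodes. Start the walk at a fixed point node, and consider the martingale $P^{2T-j}f(\xi_j)$ for $0\le j\le 2T$. Put $\theta=(n-1)/(n+1)$. By Lemma \ref{lem:contract}, the increments, read from the last to the first, lie conditionally in intervals of lengths at most
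\[
1,\quad \tfrac n{n+1},\quad \theta,\quad \tfrac n{n+1}\theta,\quad \theta^2,\quad\dots
\]
The squares of these lengths sum to $(2n^2+2n+1)/(4n)\le(n+2)/2$. Hoeffding's lemma \cite{Hoe} states that a mean-zero variable $W$ with values in an interval of length $a$ satisfies $\Ex e^{tW}\le e^{t^2a^2/8}$. Apply it to each increment and let $T\to\infty$. For the uniform distribution on $\V(\Gamma)$ we obtain
\[
\Ex e^{t(f-\Ex f)}\le e^{t^2(n+2)/16}\qquad(t\in\mathbb R).
\]
Some vertex satisfies $|f-\Ex f|\ge D/2$. Keep only its term on the left, and take $t=\pm4D/(n+2)$ with the appropriate sign.
\end{proof}

The next lemma is where the orders of the $\mu$-graphs enter.

\begin{lemma}\label{lem:chi}
Suppose that all $\mu$-graphs have order at least $2m$, and fix $\xi_0$.
\begin{enumerate}[(1)]
\item If $\xi_0$ is a point node, then $\chi^2(\xi_1;\bar\xi_4)\le n(n-1)^2/\big(m(n+1)^2\big)$.
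\item If $\xi_0$ is a block node, then $\chi^2(\xi_1;\bar\xi_5)\le n/m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Q$ is uniform and $\Pr(X=y\mid Q=q)=w(q,y)/Z$, then
\begin{equation}\label{eq:ratio}
1+\chi^2(Q;X)=\frac1Z\sum_y R(y),\qquad\text{where } R(y)=\frac{\sum_qw(q,y)^2}{\sum_qw(q,y)}\le\max_qw(q,y).
\end{equation}
Vertices $y$ of probability zero are omitted from the sum.

(1) Let $\xi_0=(x,\omega)$. By \eqref{eq:kernel} we may take $Z=n(n+1)^2$ and $w(K,y)=\sum_{a\in K}(A+nI)(a,y)$ for $K\in\omega$. This weight is $2n$ if $y\in K$, it is $2$ if $y\notin K$ has a neighbour in $K$, and it is $0$ otherwise. So $R(x)=2n$, while $R(y)=(2n^2+2n-2)/(2n-1)$ on $\Gamma(x)$ and $R(y)=2$ on $\Gamma_2(x)$. The terms with $y\in\{x\}\cup\Gamma(x)$ sum to
\[
Z-\frac{n(n-1)^2}{2n-1}\le Z .
\]
Hence $\chi^2\le2k_2(x)/Z$, and \eqref{eq:k2} gives the result.

(2) Let $\xi_0=C$, and identify $\xi_1$ with a vertex $a\in C$. Now $Z=n^2(n+1)^2$ and $w(a,y)=(A+nI)^2(a,y)$. This weight is $2n^2$, $4n-2$, $c_2(a,y)$ or $0$, according as the distance from $a$ to $y$ is $0$, $1$, $2$ or larger. There are $\binom{n+1}2(n-1)$ vertices outside $C$ with a neighbour in $C$. Together with the vertices of $C$, they contribute to \eqref{eq:ratio} at most
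\[
\frac{(n-1)(2n-1)}{n(n+1)}+\frac2{n+1}\le2.
\]
Let $y$ be any other vertex, and let $a\in C\cap\Gamma_2(y)$. By Lemma \ref{lem:line}, the block $C$ contains at least $w(a,y)/2$ further vertices of $\Gamma_2(y)$, each of weight at least $2m$. So $\sum_{b\in C}w(b,y)\ge(m+1)w(a,y)$, and therefore $R(y)\le\sum_bw(b,y)/(m+1)$. All the weights together sum to $(n+1)Z$, so these vertices contribute at most $(n+1)/(m+1)\le n/m$.
\end{proof}

\begin{lemma}\label{lem:info}
Suppose that all $\mu$-graphs have order at least $2m$, where $16\le m\le n/2$. Put $u=1+1/n$ and fix $\xi_0$.
\begin{enumerate}[(1)]
\item If $\xi_0$ is a point node and $T\ge2$, then $I(\xi_1;\bar\xi_{2T})\le\log\big(1+\frac{2/m}{u^T-1}\big)$.
\item If $\xi_0$ is a block node and $T\ge3$, then $I(\xi_1;\bar\xi_{2T-1})\le\log\big(1+\frac{5/m}{u^T-1}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $(L,J,\sigma)=(2T,4,2)$ in case (1), and $(L,J,\sigma)=(2T-1,5,3)$ in case (2). Let $g$ be a function on $\V(\Gamma)$, regarded as a function on point nodes. Put $g_j=P^{L-j}g$ and $a_j=\Ex\,\cV g_{j+1}(\xi_j)$. Since $g_j(\xi_j)$ is a martingale,
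\[
\Var g_j(\xi_j)=a_0+\dots+a_{j-1}.
\]
Lemma \ref{lem:contract}, applied to $g_{j+3}$, gives $ua_j\le a_{j+2}$ for $0\le j\le L-3$.

Consider a nonnegative sequence of $T$ terms, each at least $u$ times its predecessor. Its first $\sigma$ terms make up a proportion at most $(u^\sigma-1)/(u^T-1)$ of the sum. We apply this to the even and the odd indices separately. In case (2) the odd indices give the proportion $(u^2-1)/(u^{T-1}-1)$, which is at most $(u^3-1)/(u^T-1)$. So in both cases
\begin{equation}\label{eq:corr}
\Var g_J(\xi_J)\le\frac{u^\sigma-1}{u^T-1}\Var g(\bar\xi_L).
\end{equation}

By \eqref{eq:kernel}, $g_J(\xi_J)$ depends only on $\bar\xi_J$. For a value $q$ of $\xi_1$, let $\chi_q^2$ be the $\chi^2$-divergence of the law of $\bar\xi_J$ given $\xi_1=q$ from the law of $\bar\xi_J$. Then
\[
\big(\Ex[g(\bar\xi_L)\mid\xi_1=q]-\Ex g(\bar\xi_L)\big)^2=\big(\Ex[g_J(\xi_J)\mid\xi_1=q]-\Ex g_J(\xi_J)\big)^2\le\chi^2_q\Var g_J(\xi_J).
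\]
As $g$ is arbitrary, \eqref{eq:corr} and an average over $q$ give
\[
\chi^2(\xi_1;\bar\xi_L)\le\frac{(u^\sigma-1)\,\chi^2(\xi_1;\bar\xi_J)}{u^T-1}.
\]
We bound the numerator by Lemma \ref{lem:chi}. In case (1) it is at most
\[
\frac{2n+1}{n^2}\cdot\frac{n(n-1)^2}{m(n+1)^2}\le\frac2m.
\]
In case (2), since $n\ge2m\ge32$, it is at most $(3u^2/n)\cdot\big(3n/(2m)\big)\le5/m$. Now use \eqref{eq:Ichi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The function $\log(2m)/m$ decreases for $m\ge2$. If $m\le16$, then $(2m)^{8/m}\ge4$ and $16\log(2m)/m\ge1$, so Lemma \ref{lem:elem}(2) suffices. If $m>n/2$, then $D\le3$ and $|\V(\Gamma)|\le8n^3$ by Lemma \ref{lem:elem}(3) and (4), which also suffices. So let $16\le m\le n/2$.

Choose $\xi_0$ uniformly among the point nodes, so that $\xi_2$ is also uniform. Put $H_T=H(\bar\xi_{2T}\mid\xi_0)$. Then $H_0=0$, $H_T\to\log|\V(\Gamma)|$, and $H(\bar\xi_{2T}\mid\xi_2)=H_{T-1}$. By the Markov property,
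\[
H_T-H_{T-1}=I(\xi_1;\bar\xi_{2T}\mid\xi_0)+I(\xi_2;\bar\xi_{2T}\mid\xi_1).
\]
The first term is always at most $\log n$, and the second is always at most $\log(n+1)$. We use the first of these bounds for $T=1$, the second for $T=1,2$, and Lemma \ref{lem:info} for all other terms. This gives
\[
\log|\V(\Gamma)|\le\log n+2\log(n+1)+S(2/m)+S(5/m),
\]
where $S(\eta)=\sum_{T\ge1}\log\big(1+\eta/(u^T-1)\big)$. For $0<\eta<1$,
\[
S(\eta)\le\frac1{\log u}\int_0^\infty\log\Big(1+\frac{\eta}{e^t-1}\Big)dt=\frac1{\log u}\int_0^\eta\frac{\log(1/v)}{1-v}\,dv\le(n+1)\,\eta\log\frac{e^2}{\eta}.
\]
The equality follows by differentiating in $\eta$. The last step uses $\log(1/v)/(1-v)\le1+\log(1/v)$ and $\log u\ge1/(n+1)$. Since $e^{14}<2^7\cdot2^2\cdot5^5$, we conclude that
\[
\log|\V(\Gamma)|\le3\log n+\frac2n+\frac{7(n+1)}m\log(2m)\le3\log n+\frac{8n}m\log(2m).
\]
This is the bound on the order.

Finally $\log n\le(n/m)\log(2m)$, so Lemma \ref{lem:conc} gives
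\[
D^2\le11(n+2)\,\frac nm\log(2m)\le\frac{16n^2}m\log(2m).\qedhere
\]
\end{proof}

\section{Graphs with $\mu$-graphs of comparable orders}\label{sec:window}

In this section all $\mu$-graphs have order between $2m$ and $2M$, where $m\ge2$. Fix vertices $x,x'$ at distance $D$, and call the distance from $x$ the \emph{level} of a vertex. Let $(Y_0,\dots,Y_D)$ be a uniformly random geodesic from $x$ to $x'$. Given $Y_i$, the vertices $Y_{i-1}$ and $Y_{i+1}$ are independent. Given $Y_{i-1}$ and $Y_{i+1}$, the vertex $Y_i$ is uniform on their $\mu$-graph. Put
\[
\beta_i=H(Y_{i+1}\mid Y_i)\qquad\text{and}\qquad\gamma_i=H(Y_{i-1}\mid Y_i).
\]
These are entropic substitutes for the logarithms of the intersection numbers of a distance-regular graph. The proof below counts quadrangles along their two diagonals, in terms of entropy.

\begin{proposition}\label{prop:increment}
For $1\le i\le D-1$,
\[
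(\gamma_{i+1}-\gamma_i)+(\beta_{i-1}-\beta_i)\ge\log\frac{4m-6}{M}.
\]
\end{proposition}

\begin{proof}
Denote the left side by $\Delta$, and write $(U,Y,Z)=(Y_{i-1},Y_i,Y_{i+1})$. Let $\nu^-$ be the law of $U$ together with two conditionally independent copies of $Y$ given $U$. Define $\nu^+$ in the same way, using $Z$ in place of $U$.

Suppose that $W$ and $Y'$ are further random variables such that $(U,Y',Z)$ has the same law as $(U,Y,Z)$. Let $K^-$ be the relative entropy of the law of $(U,Y,Y')$ with respect to $\nu^-$, and let $K^+$ be that of $(Z,Y,Y')$ with respect to $\nu^+$. Then
\begin{align*}
H(U,Y,Y')&=H(Y)+\gamma_i+\beta_{i-1}-K^-,\\
H(Z,Y,Y')&=H(Y)+\beta_i+\gamma_{i+1}-K^+,\\
H(U,Y,Z)&=H(Y)+\gamma_i+\beta_i.
\end{align*}
Expanding $H(U,Y,Z,W,Y')$ by the chain rule from each of these three triples, we obtain
\begin{equation}\label{eq:identity}
\begin{split}
\Delta={}&K^-+K^++2H(W,Y'\mid U,Y,Z)\\
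&-H(W,Z\mid U,Y,Y')-H(W,U\mid Z,Y,Y').
\end{split}
\end{equation}
We shall use this identity for two different choices of $(W,Y')$.

Let $y,y'$ have level $i$, and let $v$ be a common neighbour of level $i\pm1$. If $y$ and $y'$ are at distance two, let $t(v,y,y')\in\{0,1,2\}$ be the number of paths of length two in $\mu(y,y')$ from $v$ to a vertex of level $i\mp1$. If they are equal or adjacent, put $t(v,y,y')=0$. Let $s^\pm=\Ex_{\nu^\pm}[t/2]$.

\emph{First choice.} Let $W$ be a uniformly random neighbour of $Y$ in the $2$-regular graph $\mu(U,Z)$, and let $Y'$ be the other neighbour of $W$ there. Given $(U,Z)$, the vertex $Y'$ is uniform on $\mu(U,Z)$. Also $H(W,Y'\mid U,Y,Z)=\log2$.

The vertices $Y$ and $Y'$ are at distance two, and $U,W,Z$ is a path in $\mu(Y,Y')$. So, given $(U,Y,Y')$, there are at most $t(U,Y,Y')$ possibilities for $(W,Z)$. The same holds with $U$ and $Z$ exchanged. By \eqref{eq:identity}, and \eqref{eq:gibbs} with $\varphi=t/2$,
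\begin{equation}\label{eq:first}
\Delta\ge K^-+\Ex\log\frac2{t(U,Y,Y')}+K^++\Ex\log\frac2{t(Z,Y,Y')}\ge-\log(s^-s^+).
\end{equation}
In particular $s^\pm>0$.

\emph{Second choice.} Let $W$ be constant. Let $Y'$ be uniform among the vertices of $\mu(U,Z)$ which are neither equal nor adjacent to $Y$. Again $Y'$ is uniform on $\mu(U,Z)$ given $(U,Z)$. Now $H(Y'\mid U,Y,Z)\ge\log(2m-3)$.

Put $w=4/(2+t)$. For $t\in\{0,1,2\}$ we have $w\le2-t/2$, so
\[
\Ex_{\nu^\pm}w\le2-s^\pm\le1/s^\pm.
\]
Let $S^\pm$ be the sum of $1/w(v,Y,Y')$ over the vertices $v$ of $\mu(Y,Y')$ of level $i\pm1$. By \eqref{eq:cross} and \eqref{eq:gibbs},
\[
H(U\mid Z,Y,Y')\le H(U\mid Y,Y')\le\Ex\log w(U,Y,Y')+\Ex\log S^-\le K^--\log s^-+\Ex\log S^-.
\]
Likewise $H(Z\mid U,Y,Y')\le K^+-\log s^++\Ex\log S^+$. So \eqref{eq:identity} gives
\begin{equation}\label{eq:second}
\Delta\ge2\log(2m-3)+\log(s^-s^+)-\Ex\log(S^-S^+).
\end{equation}

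Suppose that $\mu(Y,Y')$ has $a$ vertices of level $i\pm1$ altogether, and $b$ paths of length two joining level $i-1$ to level $i+1$. Each such path is determined by its middle vertex, which has level $i$. Therefore $a+b\le2M$, and
\[
S^-+S^+=\frac a2+\frac{2b}4\le M .
\]
Hence $S^-S^+\le M^2/4$. Adding \eqref{eq:first} and \eqref{eq:second}, we obtain $2\Delta\ge2\log\big((4m-6)/M\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
The bound on the order is Lemma \ref{lem:elem}(4). For the diameter we may assume that $D\ge6$.

Given $Y_3=z$, the vertex $Y_2$ equals $y\in\Gamma_2(x)\cap\Gamma(z)$ with probability proportional to $c_2(x,y)$. By Lemma \ref{lem:elem}(1) this probability is at most
\[
\frac{c_2(x,y)}{2m\,c_3(x,z)}\le\frac1{m^2}.
\]
So $\gamma_3\ge2\log m$, and by symmetry $\beta_{D-3}\ge2\log m$. Every $\beta_i$ and $\gamma_i$ is at most $2\log n$. Summing Proposition \ref{prop:increment} over $3\le i\le D-3$ now gives
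\[
(D-5)\log\frac{4m-6}M\le\gamma_{D-2}-\gamma_3+\beta_2-\beta_{D-3}\le4\log\frac nm.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:window}]
For (1), let $2m$ be the least order of a $\mu$-graph, so that $n/m\le4$. If $n<6/\varepsilon$, then $D\le n<6/\varepsilon$. Otherwise $4m-6\ge(1+\varepsilon)n$, and Theorem \ref{thm:window} with $M=n$ gives
\[
D\le5+\frac{4\log4}{\log(1+\varepsilon)}\le5+\frac8\varepsilon.
\]
The bound on the order follows from Lemma \ref{lem:elem}(4). For (2), take $M=m$ and note that $(4m-6)/m\ge2$.
\end{proof}

\section{Graphs with $|\mu|\ge2(n-1)$}\label{sec:large}

In this section $\Gamma$ satisfies the hypotheses of Theorem \ref{thm:cover}. The pairing in the next proof, and the conclusion for even $n$, come from \cite[Section 5]{AJP}, where the case $n=5$ is also settled by computer. The lemma is the only place where the extra hypothesis for odd $n$ is used.

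\begin{lemma}\label{lem:noblock}
For every vertex $x$, no block is contained in $\Gamma_2(x)$.
\end{lemma}

\begin{proof}
Suppose that $C\subseteq\Gamma_2(x)$ is a block. For each $a\in C$ the line $C\setminus\{a\}$ of $\Gamma(a)$ misses $\mu(x,a)$, so $c_2(x,a)=2(n-1)$. There are therefore $2(n^2-1)$ edges between $C$ and $\Gamma(x)$. By Lemma \ref{lem:basic}(1), exactly $n^2-1$ vertices of $\Gamma(x)$ have neighbours in $C$, and each has two.

Label such a vertex by its pair $\{a,b\}$ of neighbours in $C$. The vertices with this label are the neighbours of $x$ in the second block on the edge $\{a,b\}$. So there are exactly two of them, and they are adjacent. Call such a pair a \emph{domino}. The dominoes partition the grid $\Gamma(x)$ with one vertex removed, so $n$ is odd.

Fix $a\in C$. There are $n-1$ dominoes whose label contains $a$. They are edges of $\mu(x,a)$, and in $\Gamma(a)$ they all lie in lines which cross $C\setminus\{a\}$. As $\mu(x,a)$ is not twisted, they lie all in rows or all in columns of $\Gamma(x)$.

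The labels form a graph of valency $n-1$ on the $n+1$ vertices of $C$, which is connected because $n\ge3$. Hence all dominoes have the same direction, say along rows. A row avoiding the removed vertex is then a union of dominoes. This is impossible, since $n$ is odd.
\end{proof}

\begin{lemma}\label{lem:antipode}
The relation of being equal or at distance $3$ is an equivalence relation, and $D\le3$. A vertex $y\in\Gamma_2(x)$ satisfies $c_2(x,y)=2(n-1)$ if and only if it has a neighbour in $\Gamma_3(x)$.
\end{lemma}

\begin{proof}
If $n=2$, then $D=2$ and all $\mu$-graphs have order $4$, so let $n\ge3$. By Lemma \ref{lem:elem}(1) with $m=n-1$, each $z\in\Gamma_3(x)$ has all its $n^2$ neighbours in $\Gamma_2(x)$. In particular $D\le3$. By \eqref{eq:b}, each $y\in\Gamma_2(x)$ has at most one neighbour in $\Gamma_3(x)$, and has none if $c_2(x,y)=2n$. So distinct vertices of $\Gamma_3(x)$ are non-adjacent and have no common neighbour. This proves the first assertion, and one direction of the second.

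If $c_2(x,y)=2(n-1)$, then some block through $y$ misses $\Gamma(x)$. By Lemma \ref{lem:noblock} that block contains a vertex of $\Gamma_3(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Call the equivalence classes of Lemma \ref{lem:antipode} \emph{fibres}. A vertex has at most one neighbour in any fibre, and none in its own.

Suppose that $z\in F$ is adjacent to $y\in F'$, where $F$ and $F'$ are fibres, and let $x\in F\setminus\{z\}$. Then $y\in\Gamma_2(x)$, and Lemma \ref{lem:antipode} gives $c_2(x,y)=2(n-1)$. The same lemma with $x$ and $y$ exchanged shows that $x$ has a neighbour in $\Gamma_3(y)\subseteq F'$. So $F$ and $F'$ are joined by a perfect matching. As $\Gamma$ is connected, all fibres have the same size $r$, and $\Gamma$ is an antipodal $r$-cover of a graph $\Sigma$ of valency $n^2$.

Let $F\ne F'$ be fibres and let $x\in F$. The number of common neighbours of $F$ and $F'$ in $\Sigma$ is $\sum_{y\in F'}|\Gamma(x)\cap\Gamma(y)|$. If $F$ and $F'$ are adjacent, then every summand is $2(n-1)$: one $y$ is a neighbour of $x$, and Lemma \ref{lem:antipode} applies to the others. If they are not adjacent, the same lemma shows that every summand is $2n$. So adjacent vertices of $\Sigma$ have $2(n-1)r$ common neighbours, and distinct non-adjacent vertices have $2nr$.

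It follows that the number of vertices of $\Sigma$ which are neither equal nor adjacent to a given one is
\[
\frac{n^2\big(n^2-1-2(n-1)r\big)}{2nr}=\frac{n(n-1)(n+1-2r)}{2r}.
\]
Thus $2r\le n+1$, with equality exactly when $\Sigma$ is complete, and
\[
|\V(\Gamma)|=r(n^2+1)+\binom n2(n+1-2r)=(n+1)\left(\binom n2+r\right).
\]

If $2r\le n$, then $\Sigma$ is strongly regular with the stated parameters. Its eigenvalues other than $n^2$ are the roots $n-2r$ and $-n$ of $\theta^2+2r\theta-n(n-2r)$. Since its adjacency matrix has trace zero, the multiplicity of $n-2r$ is
\[
\frac{n^2(n^2-1)}{4r(n-r)},
\]
which must be an integer. This proves (1).

If $n$ is even, then $r\le n/2$, so $|\V(\Gamma)|\le n^2(n+1)/2$, with equality exactly when $r=n/2$. In that case $\Sigma$ has $n(n+1)$ vertices, and any two non-adjacent vertices share all their $n^2$ neighbours. So $\Sigma$ is complete multipartite with $n+1$ parts of size $n$. Conversely, an $(n/2)$-cover of this graph has $n^2(n+1)/2$ vertices. This proves (2).
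\end{proof}

\end{document}
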